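\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\A}{\mathbf A}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{The optimal size of the electromagnetic field in the nonrelativistic limit of Klein-Gordon-Maxwell}
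\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that solutions of the Klein-Gordon-Maxwell system on $\R^{1+3}$ with $H^1$ convergent scalar data have a Schr\"odinger-Poisson limit in $C([0,T];H^1)$, as the speed of light $c$ tends to infinity, whenever the initial electromagnetic energy is $o(c^3)$. The theorem of Bechouche, Mauser and Selberg requires this energy to be $O(1)$. Our condition is optimal: convergence can fail when the energy is any fixed positive multiple of $c^3$. The main step is an $H^1$ bound, uniform in time and in $c$, for the linear Klein-Gordon equation in a radiation field of energy $\ll c^3$.
\end{abstract}

\section{Introduction}

\subsection{The Klein-Gordon-Maxwell system}

A complex scalar field $\phi$ of unit mass and a real potential $(A_0,\A)$ in the Coulomb gauge $\dv\A=0$ evolve by the Klein-Gordon-Maxwell (KGM) equations
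\begin{subequations}\label{KGM}
\begin{align}
(i\partial_t-A_0)^2\phi&=(M^2+2c\A\cdot D+\abs{\A}^2)\phi,\\
\Delta A_0&=-c^{-2}\Re\bigl(\phi\,\overline{(i\partial_t-A_0)\phi}\bigr),\label{KGMb}\\
\square\A&=-c^{-1}\cP\,\Im(\phi\overline{\nabla\phi})+c^{-2}\cP(\abs{\phi}^2\A).\label{KGMc}
\end{align}
\end{subequations}
Here $c\ge1$ is the speed of light, $D=-i\nabla$, $M=\sqrt{c^4-c^2\Delta}$, $\square=-c^{-2}\partial_t^2+\Delta$, and $\cP$ is the Leray projection on $\R^3$. The data
$$
(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1)\in H^1\times L^2,\qquad
(\A,\partial_t\A)|_{t=0}=(\mathbf a_0,\mathbf a_1)\in\cP\dot H^1\times\cP L^2
$$
depend on $c$. By Klainerman and Machedon \cite{KM} (see \cite[Appendix]{BMS} for positive mass) they determine a global solution, continuous in these spaces. On each slab $S_T=[0,T]\times\R^3$ the quantity
$$
X_T=\norm{\A}_{L^\infty_t\dot H^1}+c^{-1}\norm{\partial_t\A}_{L_t^\infty L_x^2}+c\norm{\square\A}_{L^1_tL^2_x}
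$$
is finite. The square of $X_0=\norm{\mathbf a_0}_{\dot H^1}+c^{-1}\norm{\mathbf a_1}_{L^2}$ is comparable to the initial energy of the transverse electromagnetic field.

\subsection{Main result}

Following Bechouche, Mauser and Selberg \cite{BMS}, put
\begin{equation}\label{Split}
\phi^\pm=\tfrac12\bigl\{\phi\pm M^{-1}(i\partial_t-A_0)\phi\bigr\},\qquad \psi^\pm=e^{\pm itc^2}\phi^\pm .
\end{equation}
Our hypothesis on the scalar data is the same as theirs:
\begin{equation}\label{Data}
\phi_0\to\alpha\quad\text{and}\quad M^{-1}\phi_1\to\beta\quad\text{in $H^1$ as $c\to\infty$}.
\end{equation}
Let $(u,v^+,v^-)$ solve the Schr\"odinger-Poisson system
\begin{equation}\label{SP}
\bigl(i\partial_t\pm\tfrac12\Delta\bigr)v^\pm=uv^\pm,\qquad \Delta u=-\abs{v^+}^2+\abs{v^-}^2,\qquad v^\pm(0)=\tfrac12(\alpha\pm i\beta).
\end{equation}
This solution is global, with $v^\pm$ continuous in $H^1$; see \cite{Ca} or \cite[Lemma 2]{BMS}.

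\begin{theorem}\label{Main}
Assume \eqref{Data} and
\begin{equation}\label{Size}
\norm{\mathbf a_0}_{\dot H^1}+c^{-1}\norm{\mathbf a_1}_{L^2}=o(c^{3/2}).
\end{equation}
Then for every $0<T<\infty$,
$$
\norm{\psi^\pm-v^\pm}_{L^\infty_tH^1(S_T)}+\norm{A_0-u}_{L_t^\infty(\dot H^1\cap L^\infty)(S_T)}\longrightarrow0\quad\text{as }c\to\infty .
$$
\end{theorem}

No weaker condition on the size of the field suffices.

\begin{theorem}\label{Sharp}
For every $\delta>0$ there are smooth, compactly supported, divergence free data $(\mathbf a_0,\mathbf a_1)$ with $X_0\le\delta c^{3/2}$ that have the following property. Whenever \eqref{Data} holds with $(\alpha,\beta)\ne(0,0)$,
$$
\liminf_{c\to\infty}\sum\nolimits_\pm\norm{\psi^\pm-v^\pm}_{L_t^\infty L^2_x(S_T)}>0\quad\text{for every }T>0 .
$$
\end{theorem}

\begin{remarks}
(i) Both theorems hold equally if $A_0$ is dropped from \eqref{Split}, as it is in the statement of \cite[Theorem 1]{BMS}. By section \ref{Ineq}, this changes $\psi^\pm$ by $O(c^{-1})$ in $H^1$ as long as $\psi^\pm$ stay bounded in $H^1$.

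(ii) Under \eqref{Size} the field energy may far exceed the rest energy of the matter, which is $O(c^2)$. Conservation of energy then gives only $\norm{\phi}_{L^2}=o(c^{1/2})$, so even the $L^2$ bound has to come from elsewhere.
\end{remarks}

Theorem \ref{Main} was proved in \cite{BMS} with $O(1)$ on the right of \eqref{Size}. Masmoudi and Nakanishi \cite{MN} independently established the $H^1$ limit, for KGM and for Dirac-Maxwell. For the latter system, \cite{BMS2} admits $X_0=O(c^a)$ with $a<1/2$. That exponent comes from the null form estimate \eqref{Null} below, and we know of no convergence theorem for either system that goes past it. In other directions, \cite{HJSV} treats the limit for linear equations with smooth time dependent coefficients, and \cite{FWY} treats large Maxwell fields at fixed $c$ for regular data with weighted decay.

\subsection{Model case: a uniform electric field}

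The exponent in \eqref{Size} has a simple explanation. An electric field of unit strength filling a ball of radius $2c$ has energy $\sim c^3$. Near the center it persists for a unit of time, since signals from the boundary travel at speed $c$. It should therefore appear in the limit as an external force. Section \ref{SharpProof} makes this precise.

The same exponent arises from the change of variables
\begin{equation}\label{Scale}
\phi(t,x)=c^2\Phi(c^2t,cx),\qquad \A(t,x)=c^2A(c^2t,cx),
\end{equation}
which normalizes the speed of light to $1$ and divides $X_0$ by $c^{3/2}$. Thus \eqref{Size} says that the rescaled field is small, at no particular rate. It has to be followed for the long time $c^2T$, so we cannot afford even a logarithmic loss in time.

\subsection{A priori bounds for the linear equation}

By \cite[Lemma 1]{BMS}, or by differentiating \eqref{Split},
\begin{equation}\label{Lin}
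(i\partial_t\mp M)\phi^\pm=\pm M^{-1}\bigl(c\A\cdot D+\tfrac12\abs{\A}^2\bigr)(\phi^++\phi^-)+G^\pm,
\end{equation}
where
\begin{equation}\label{G}
G^\pm=A_0\phi^\pm\pm\tfrac12M^{-1}[A_0,M](\phi^+-\phi^-).
\end{equation}
Most of our work concerns \eqref{Lin} as a linear system, with $\A$ and $G^\pm$ given. For a bounded symbol $h$, write
$$
\cD[h]=\sum\nolimits_\pm\Bigl(\norm{h(D)\phi^\pm(0)}_{H^1}+\norm{h(D)G^\pm}_{L^1_tH^1(S_T)}\Bigr).
$$

\begin{theorem}\label{Linear}
There is an absolute constant $\delta_0>0$ such that the following holds, with constants independent of $c$ and $T$. Let $\A$ be real and divergence free, with $X_T\le\delta c^{3/2}$ and $\delta\le\delta_0$. Let $\phi^\pm\in C([0,T];H^1)$ solve \eqref{Lin} for some $G^\pm\in L^1_tH^1$. Then:
\begin{enumerate}
\item $\norm{\phi^\pm}_{L_t^\infty H^1(S_T)}\lesssim\cD[1]$.
\item If $(i\partial_t\mp M)\phi_*^\pm=G^\pm$ and $\phi_*^\pm(0)=\phi^\pm(0)$, then for $1\le N\le c$,
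$$
\norm{\phi^\pm-\phi_*^\pm}_{L_t^\infty H^1(S_T)}\lesssim\delta(1+N\sqrt T)\,\cD[1]+\cD[h_N],
$$
where $h_N(\xi)=\min(1,\abs{\xi}/N)^{1/500}$.
\end{enumerate}
\end{theorem}

The proof uses the positive mass twice. First, massive waves are slower than light, so their flux through cones is bounded. Together with Huygens' principle, this replaces the false $L^2_tL^\infty_x$ Strichartz estimate (section \ref{Flux}). The argument is related to the physical space method of Klainerman, Rodnianski and Tao \cite{KRT}, the velocity bounds of Sigal and Soffer \cite{SS}, and Alinhac's ghost weight \cite{Al}.

Second, the term $\A\cdot D\phi$ is never resonant, which allows a normal form in the sense of Shatah \cite{Sh} (section \ref{Bilinear}). As in the work of Bejenaru and Herr \cite{BH} on Dirac-Klein-Gordon, the null structure offsets the small divisors. For nearly parallel interactions at high frequency it leaves a logarithmic loss. A second normal form removes this loss in section \ref{Apriori}, where Theorem \ref{Linear} is proved. Sections \ref{Conv} and \ref{SharpProof} contain the proofs of Theorems \ref{Main} and \ref{Sharp}.

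\begin{notation}\
\begin{itemize}
\item $\ang{\xi}=(1+\abs{\xi}^2)^{1/2}$ and $\bv(\xi)=\xi/\ang{\xi}$. We write $\ang{f,g}$ for the inner product of $L^2(\R^3)$ and $\norm{f}_p$ for the norm of $L^p(\R^3)$. For functions of $(t,x)$, $L^2$ means $L^2_{t,x}$.
\item $J$ is an arbitrary subinterval of $[0,T]$, and $\varepsilon_0$ is a small absolute constant.
\item $\lambda,\mu,\nu,\theta$ belong to $2^{\mathbb Z}$. We put $\ul\lambda=\min(\lambda,1)$ and $\ell(\lambda)=\log(2+\lambda)$.
\item ``Frequency'' refers to the spatial Fourier support. $P_\lambda=p_\lambda(D)$ is a homogeneous Littlewood-Paley decomposition, with $p_\lambda$ supported in $\lambda/2\le\abs{\xi}\le2\lambda$. The cutoff $0\le\tilde p_\lambda\le1$ equals $1$ for $\lambda/3\le\abs{\xi}\le3\lambda$ and is supported in $\lambda/4\le\abs{\xi}\le4\lambda$.
\end{itemize}
\end{notation}

\subsection{Some inequalities}\label{Ineq}

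Let $\norm{a}_W=\norm{a}_\infty+\norm{\nabla a}_2+\norm{\nabla a}_3$. The inequalities of Hardy (for the $L^\infty$ part), H\"older and Sobolev give
\begin{equation}\label{W}
\norm{\Delta^{-1}(fg)}_W\lesssim\norm{f}_{H^1}\norm{g}_2,\qquad\norm{af}_{H^1}\lesssim\norm{a}_W\norm{f}_{H^1}.
\end{equation}
The operator $M^{-1}$ has norm at most $c^{-1}$ from $L^2$ to $H^1$, and at most $c^{-2}$ on $L^2$. The operator $E_c=c^{-1}(M-c^2):H^1\to L^2$ has norm at most $1$ and tends strongly to zero. Hence
\begin{equation}\label{Comm}
\norm{M^{-1}[a,M]f}_{H^1}+c\norm{M^{-1}[a,M]f}_2\lesssim\norm{a}_\infty\norm{E_cf}_2+\norm{E_c(af)}_2\lesssim\norm{a}_W\norm{f}_{H^1}.
\end{equation}
Equation \eqref{KGMb} can be written as
\begin{equation}\label{A0}
\Delta A_0=-\abs{\psi^+}^2+\abs{\psi^-}^2-c^{-1}\Re\bigl(\phi\,\overline{E_c(\phi^+-\phi^-)}\bigr).
\end{equation}
So at any time when $\sum_\pm\norm{\phi^\pm}_{H^1}\le K$, a solution of KGM satisfies
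\begin{equation}\label{GK}
\norm{A_0}_W\lesssim K^2,\qquad\norm{G^\pm}_{H^1}\lesssim K^3,\qquad\norm{M^{-1}(A_0\phi)}_{H^1}\lesssim c^{-1}K^3 .
\end{equation}

\section{Flux bounds and weighted $L^2$ estimates}\label{Flux}

In sections \ref{Flux}--\ref{Apriori} we use the variables \eqref{Scale}, in which the speed of light is $1$. Put $L_s=i\partial_t-s\ang{D}$ for $s=\pm1$. Functions on $S_T$ are extended by zero when integrated over $\R^{1+3}$.

A \emph{free wave} is a function $B=e^{-i\iota t\abs{D}}B_0$ with $\iota=\pm1$, and we write $\norm{B}=\norm{B_0}_{\dot H^1}$. The Strichartz estimates for the pairs $(12,12/5)$ and $(12/5,12)$ (see \cite{KeT}) and Bernstein's inequality give
\begin{equation}\label{Str}
\norm{P_\mu B}_{L_t^{12}L_x^{12/5}}\lesssim\mu^{-5/6}\norm{B},\qquad\norm{P_{\le\mu}B}_{L_t^{12/5}L_x^\infty}\lesssim\mu^{1/12}\norm{B}.
\end{equation}
If $A$ is divergence free and $X_T\le\delta$, Duhamel's formula represents $A$ as a superposition of functions $1_{t>t'}B$, where the $B$ are divergence free waves of total norm $\lesssim\delta$. Thus estimates that are linear or bilinear in free waves, and valid on all intervals $J$, hold for $A$ with $\delta$ in place of $\norm{B}$. We use this without further comment.

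\subsection{Weighted estimates for free waves}

For $\rho(t,x)\ge0$ define
\begin{align*}
\cC(\rho)&=\sup_{t_0,x_0}\iint_{\abs{t-t_0}<\abs{x-x_0}}\frac{\rho}{\abs{x-x_0}}\,dx\,dt,\\
\cF_\nu(\rho)&=\sup_{t_0,x_0}\ \nu\iint\ang{\nu(\abs{t-t_0}-\abs{x-x_0})}^{-2}\rho\,dx\,dt.
\end{align*}
Then $\norm{w}_\cC=\cC(\abs{w}^2)^{1/2}$ is a translation invariant norm. In particular, convolution in $x$ with an $L^1$ kernel is bounded for it.

\begin{lemma}\label{Weighted}
Let $B$ be a free wave with $\norm{B}=1$, and let $I=\iint\abs{B}^2\rho\,dx\,dt$.
\begin{enumerate}
\item $I\lesssim\cC(\rho)$.
\item If $B$ has frequency $\gtrsim\mu$ and $\rho$ has frequency $\lesssim\nu\lesssim\mu$, then $I\lesssim(\nu/\mu)\,\cC(\rho)$. Also $I\lesssim_\varepsilon(\nu/\mu)^{2-\varepsilon}\cF_\nu(\rho)$ for $0<\varepsilon<1$.
\item If $B$ has frequency $\gtrsim\mu$, then $I\lesssim\bigl(\mu^{-3}\norm{\rho}_{L^\infty}\cF_\mu(\rho)\bigr)^{1/2}$.
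\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=\abs{x}$.

(i) Let $U_\pm f=\rho^{1/2}e^{\pm it\abs{D}}\abs{D}^{-1}f$. The kernel of $\abs{D}^{-2}\cos(t\abs{D})$ is the radial wave with data $(1/(4\pi r),0)$, namely
$$
K(t,x)=\frac{1_{\abs{t}<r}}{4\pi r}.
$$
So $(U_+U_+^*+U_-U_-^*)F=2\rho^{1/2}K*(\rho^{1/2}F)$. Schur's test, with test function $\rho^{1/2}$, bounds this operator on $L^2$ by $2\norm{K*\rho}_{L^\infty}\lesssim\cC(\rho)$.

(ii) As in \cite{KTa}, split $B=\sum B_Q$ over frequency cubes whose side is a small multiple of $\nu$. Since $\int B_Q\overline{B_{Q'}}\rho\,dx=0$ unless $\operatorname{dist}(Q,Q')\lesssim\nu$, it suffices to treat one cube. Let its center be $\eta_Q$, with $\abs{\eta_Q}=\mu'\gtrsim\mu$. Repeat the argument for (i) with the kernel $K_Q$ of the multiplier
$$
e^{-i\iota t\abs{\eta}}\abs{\eta}^{-2}\,g_1\bigl((\abs{\eta}-\mu')/\nu\bigr)\,g_2\bigl((\eta-\eta_Q)/\nu\bigr),
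$$
where $g_1,g_2\ge0$ are bump functions of small support and both cutoffs equal $1$ on $Q$. Without $g_2$, the kernel is a constant times
$$
r^{-1}\int_0^\infty e^{-i\iota tk}\sin(kr)\,g_1\bigl((k-\mu')/\nu\bigr)\frac{dk}{k}=O\Bigl(\frac{\nu}{\mu}\,r^{-1}\ang{\nu(\abs{t}-r)}^{-n}\Bigr)
$$
for every $n$. The factor $g_2$ convolves this with a rapidly decreasing kernel at scale $1/\nu$. Thus
\begin{equation}\label{Kernel}
\abs{K_Q}\lesssim\frac\nu\mu\,(r+\nu^{-1})^{-1}\ang{\nu(\abs{t}-r)}^{-n},\qquad\text{and trivially}\quad\abs{K_Q}\lesssim\frac{\nu^3}{\mu^2}.
\end{equation}
A geometric mean of these bounds is $\lesssim(\nu/\mu)^{2-\varepsilon}\nu\ang{\nu(\abs{t}-r)}^{-2}$, which proves the second claim. The first follows from
$$
(r+\nu^{-1})^{-1}\ang{\nu(\abs{t}-r)}^{-5}\lesssim K*\bigl(\nu^4\ang{\nu(t,x)}^{-5}\bigr).
$$
To check this, scale to $\nu=1$. Within distance $O(\ang{\abs{t}-r})$ of $(t,x)$ there is a unit ball on which $K\sim(1+r)^{-1}$.

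(iii) We follow Tomas \cite{To}. Suppose first that $B$ has frequency $\sim\mu$, so that it consists of $O(1)$ pieces $B_Q$ with $\nu=\mu$. Split $K_Q$ at $\abs{t}=\tau$. By Plancherel, the part $\abs{t}\le\tau$ contributes $\lesssim\tau\mu^{-2}\norm{\rho}_{L^\infty}$. By \eqref{Kernel} the other part is $O(\tau^{-1}\ang{\mu(\abs{t}-r)}^{-2})$, so it contributes $\lesssim(\tau\mu)^{-1}\cF_\mu(\rho)$. Now optimize in $\tau$. For general $B$, sum over dyadic $\mu'\gtrsim\mu$ using $\cF_{\mu'}\lesssim(\mu'/\mu)\cF_\mu$.
\end{proof}

\begin{corollary}
We have $\norm{Bw}_{L^2}\lesssim\norm{B}\norm{w}_\cC$. If $B$ has frequency $\gtrsim\mu\gtrsim\nu$, then
\begin{equation}\label{Gain}
\norm{BP_{\le\nu}w}_{L^2}+\norm{P_{\le\nu}(Bw)}_{L^2}\lesssim(\nu/\mu)^{1/2}\norm{B}\norm{w}_\cC .
\end{equation}
\end{corollary}

\begin{proof}
Only the second term in \eqref{Gain} needs an argument. Majorize the kernel of $P_{\le\nu}$ by an even function $k\ge0$ of frequency $\lesssim\nu$ with $\norm{k}_1\lesssim1$. Then $\abs{P_{\le\nu}(Bw)}^2\le(k*\abs{B}^2)(k*\abs{w}^2)$, and part (ii) applies with $\rho=k*k*\abs{w}^2$.
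\end{proof}

\subsection{Flux of a Klein-Gordon field}

Given $\lambda$, let $R=R_0(\lambda^{-1}+\lambda^4)$, where $R_0$ is a large absolute constant. Consider the cones $t=f(x)$ with $f(x)=t_0+\sigma\abs{x-x_0}$ and $\abs{\sigma}\le1$. Define
$$
\norm{w}_{F_\lambda}^2=\norm{w}_{L_t^\infty L_x^2}^2+\sup_f\,\bigl(1-\abs{\sigma}+\ang{\lambda}^{-2}\bigr)\iint R^{-1}\ang{(t-f)/R}^{-2}\abs{w}^2\,dx\,dt .
$$

\begin{lemma}\label{Embed}
If $w$ has frequency $\lesssim\lambda$, then
$$
\norm{w}_\cC\lesssim\ell(\lambda)\norm{w}_{F_\lambda},\qquad\cF_{\ul\lambda}(\abs{w}^2)\lesssim\ang{\lambda}^6\norm{w}^2_{F_\lambda}.
$$
If $\lambda\ge1$, then also $\norm{w}_\cC\lesssim\ell(\lambda)\norm{w}_{L_t^\infty L_x^2}+\lambda^{-1}\norm{w}_{L^2}$.
\end{lemma}

\begin{proof}
Translate $(t_0,x_0)$ to the origin. By Hardy's inequality,
\begin{equation}\label{Hardy}
\int_{r>\abs{t}}r^{-1}\abs{w}^2dx\lesssim\min(\lambda,\abs{t}^{-1})\norm{w(t)}_2^2 .
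\end{equation}
Splitting the time integral at $\abs{t}=\lambda^2$ gives the last claim. For the first claim, \eqref{Hardy} handles the region $\abs{t}<r\le R$, since $\log(2+\lambda R)\lesssim\ell(\lambda)$. Where $r>\max(R,\abs{t})$, use
$$
r^{-1}\lesssim\int_{-1}^1R^{-1}\ang{(t-\sigma r)/R}^{-2}d\sigma,\qquad\int_{-1}^1\frac{d\sigma}{1-\abs{\sigma}+\ang{\lambda}^{-2}}\lesssim\ell(\lambda).
$$
For the second claim, take $\sigma=\pm1$ and note that $1\le\ul\lambda R\lesssim\ang{\lambda}^4$.
\end{proof}

Fix a Schwartz function $k_0\ge0$ on $\R^3$ with integral $1$ and frequency $\le1$. A \emph{$\lambda$-weight} is either the constant $1$ or a function
$$
\chi=R^{-3}k_0(\cdot/R)*_x\arctan\bigl((t-f)/R\bigr),
$$
with $f$ as above. It is bounded and has frequency $\le1/R\ll\lambda$. Write $\dot\chi=\partial_t\chi$.

\begin{lemma}\label{FluxLemma}
If $w$ has frequency $\sim\lambda$ and $\chi$ is a $\lambda$-weight, then
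\begin{equation}\label{ChiComm}
\norm{[L_s,\chi]w}_{L^2}+\norm{[\bv(D),\chi]w}_{L^2}\lesssim\norm{\dot\chi w}_{L^2}\lesssim\min(\lambda^{1/2},\lambda^{-1})\norm{w}_{F_\lambda}.
\end{equation}
If $w$ has frequency in $[\lambda/2,2\lambda]$, then
\begin{equation}\label{FluxEst}
\norm{w}^2_{F_\lambda}\lesssim\norm{w(0)}_2^2+\sup_{\chi,J}\Bigl|\Im\int_J\ang{L_sw,\chi w}\,dt\Bigr|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\not\equiv1$. Since $k_0\ge0$ and $f$ has Lipschitz constant $\abs{\sigma}\le1$,
\begin{gather*}
\dot\chi\sim R^{-1}\ang{(t-f)/R}^{-2},\qquad\abs{\nabla\chi}\le\abs{\sigma}\dot\chi,\\
\abs{\nabla^2\chi}+\abs{\nabla\dot\chi}\lesssim R^{-1}\dot\chi,\qquad\dot\chi(t,x+y)\lesssim\ang{y/R}^2\dot\chi(t,x).
\end{gather*}
We may cut off the symbols $\ang{\xi}-1$ and $\bv(\xi)$ to $\abs{\xi}\sim\lambda$, using $\tilde p_\lambda$ in the case of \eqref{FluxEst}. The resulting kernels $k,k'$ satisfy
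$$
\int\bigl((\abs{y}+\abs{y}^2)\abs{k(y)}+\abs{y}\abs{k'(y)}\bigr)\ang{\lambda y}^4dy\lesssim1 .
$$
The mean value theorem and Young's inequality now give the first inequality in \eqref{ChiComm}. The second holds because $\norm{\dot\chi w}_{L^2}^2\lesssim R^{-1}\ang{\lambda}^2\norm{w}_{F_\lambda}^2$.

Expanding $\chi$ to second order, and commuting $\dot\chi^{1/2}$ with $(\tilde p_\lambda\bv)(D)$, we find in the same way that
\begin{align*}
\bigl|\ang{([\ang{D},\chi]+i\nabla\chi\cdot\bv(D))w,w}\bigr|&\le CR^{-1}\norm{\dot\chi^{1/2}w}_2^2,\\
\norm{\dot\chi^{1/2}\bv(D)w}_2&\le\bigl(4\lambda/\ang{4\lambda}+CR^{-1}\bigr)\norm{\dot\chi^{1/2}w}_2,
\end{align*}
with $C$ independent of $R_0$. Consider the identity
$$
\frac d{dt}\ang{\chi w,w}=\ang{(\dot\chi+is[\ang{D},\chi])w,w}+2\Im\ang{L_sw,\chi w}.
$$
We have $1-4\lambda/\ang{4\lambda}\gtrsim\ang{\lambda}^{-2}$ and $R\gtrsim R_0\ang{\lambda}^2$. For $R_0$ large, the first term on the right is therefore $\gtrsim(1-\abs{\sigma}+\ang{\lambda}^{-2})\norm{\dot\chi^{1/2}w}_2^2$. Integrate in time. The boundary terms are $O(\norm{w}^2_{L_t^\infty L_x^2})$, and this norm is controlled by the same identity with $\chi=1$.
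\end{proof}

For a function associated with a frequency $\lambda$ and a sign $s$, define
\begin{align*}
\norm{w}_Z&=\norm{w}_{L_t^\infty L_x^2}+\norm{w}_\cC+\inf_{L_sw=G_0+G_1}\bigl(\norm{G_0}_{L^1_tL^2_x}+\ul\lambda^{-1/2}\norm{G_1}_{L^2}\bigr),\\
[w]&=\norm{w}_{F_\lambda}+\ell(\lambda)^{-1}\norm{w}_Z .
\end{align*}
Here $L_sw$ is computed in the interior of $S_T$.

\section{Bilinear and multilinear spacetime estimates}\label{Bilinear}

In this section $w$ has frequency $\sim\lambda_1$ and sign $s_1$, and $z$ has frequency $\sim\lambda_2$ and sign $s_2$. Put
$$
\nu=\min(\lambda_1,\lambda_2),\qquad\Lambda=\max(\lambda_1,\lambda_2),\qquad\kappa=\kappa(\lambda_1,\lambda_2)=\nu/\Lambda .
$$
For frequencies $\xi_1,\xi_2$, let $\eta=\xi_2-\xi_1$ and $\omega=\eta/\abs{\eta}$. Let $(\xi,s)=(\xi_1,s_1)$ if $\lambda_1\le\lambda_2$, and $(\xi,s)=(\xi_2,s_2)$ otherwise. Symbols are regarded as functions of $(\eta,\xi)$, and \emph{all derivatives are taken in $\xi$ with $\eta$ fixed}. The common projection of $\xi_1$ and $\xi_2$ onto $\omega^\perp$ is denoted by $\xi_\perp$.

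\subsection{Angular multipliers}

For a vector valued free wave $B$, define
$$
\widehat{\Op(b)w}(t,\xi_2)=(2\pi)^{-3}\int b(\eta,\xi)\cdot\widehat B(t,\eta)\,\widehat w(t,\xi_1)\,d\xi_1 .
$$
For $\theta\le1$, let $\mathcal S_\theta$ consist of the symbols supported where $\abs{\xi_j}\sim\lambda_j$ and $\abs{\xi_\perp}\lesssim\nu\theta$, and satisfying
$$
\abs{(\omega\cdot\nabla_\xi)^j\nabla_\xi^nb}\lesssim_{j,n}\nu^{-j}(\nu\theta)^{-n}.
$$
No smoothness in $\eta$ is required.

\begin{lemma}\label{Mult}
If $b\in\mathcal S_\theta$, then
$$
\norm{\Op(b)w}_{L^2}\lesssim\kappa^{1/2}\norm{B}\norm{w}_\cC,\qquad\norm{\Op(b)^*z}_{L^2}\lesssim\kappa^{1/2}\norm{B}\norm{z}_\cC .
$$
If $B$ has frequency $\lesssim\mu$, where $\mu=\infty$ is allowed, then at each time
$$
\norm{\Op(b)}_{L_x^2\to L_x^2}\lesssim\theta\kappa\min(\mu,\nu)^{1/2}\norm{B}.
$$
\end{lemma}

\begin{proof}
By passing to the adjoint we may assume $\xi=\xi_1$. Partition the sphere into sets of diameter $O(\theta)$ around $\theta$-separated points $\omega_k$, and split $B=\sum B_k$ according to the direction $\omega$. For the $k$-th piece, both $\xi_1$ and $\xi_2$ make an angle $O(\theta)$ with the line $\R\omega_k$. By almost orthogonality it suffices to treat one piece.

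On that piece, $b(\eta,\cdot)$ is a bump function adapted to a fixed box of dimensions $\nu\times\nu\theta\times\nu\theta$. A Fourier series in $\xi$ gives
$$
\Op(b)w=\sum_{n\in\mathbb Z^3}\ang{n}^{-10}B_{k,n}\,g_{k,n}(D)w.
$$
Here $B_{k,n}$ is obtained from $B_k$ by a bounded Fourier multiplier supported in $\abs{\eta}\lesssim\Lambda$, and in $\abs{\eta}\sim\Lambda$ if $\kappa\ll1$. The $g_{k,n}$ are modulations of one bump function adapted to the box, so their kernels are bounded in $L^1$. The spacetime bounds follow from the corollary to Lemma \ref{Weighted}.

For the last bound, if $\kappa\sim1$ use $\norm{B_{k,n}}_\infty\lesssim\theta\min(\mu,\Lambda)^{1/2}\norm{B_k}$. If $\kappa\ll1$, use $\norm{B_{k,n}}_2\lesssim\Lambda^{-1}\norm{B_k}$ and $\norm{g_{k,n}(D)w}_\infty\lesssim\theta\nu^{3/2}\norm{w}_2$; in this case the operator vanishes unless $\mu\gtrsim\Lambda$.
\end{proof}

\subsection{The normal form}

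Let $B$ have sign $\iota$. The resonance function is $\Omega=\iota\abs{\eta}+s_1\ang{\xi_1}-s_2\ang{\xi_2}$. Put $\Omega'=s_1\ang{\xi_1}+s_2\ang{\xi_2}\pm\iota\abs{\eta}$, with the upper sign if $\xi=\xi_1$ and the lower sign if $\xi=\xi_2$. Expanding a difference of squares gives
\begin{equation}\label{Res}
\Omega\Omega'=2\iota s\abs{\eta}\,\Gamma,\qquad\Gamma=\ang{\xi}-\iota s\,\omega\cdot\xi=\frac{1+\abs{\xi_\perp}^2}{\ang{\xi}+\iota s\,\omega\cdot\xi}.
\end{equation}

Call a function \emph{regular of size $Y$} if its $n$-th derivatives are $O(Y\nu^{-n})$, for all $n\ge0$, where $\abs{\xi_j}\sim\lambda_j$. Call $q$ \emph{admissible} if it is supported where $\abs{\xi_j}\sim\lambda_j$ and both $q$ and $q\Omega'/\abs{\eta}$ are regular of size $1/\nu$.

Take a smooth dyadic partition of unity $\zeta_\theta$, $\min(1,1/\nu)\le\theta\le1$, in the angle between $\iota\omega$ and $s\xi$. On the support of $\zeta_\theta$ this angle is $\sim\theta$, or $\lesssim\theta$ for the smallest $\theta$. Define
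$$
\cV=\Op(q\xi_\perp),\qquad\cV_\theta=\Op(\zeta_\theta q\xi_\perp),\qquad\cN_\theta=\Op(\zeta_\theta q\xi_\perp/\Omega).
$$
On the support of $\zeta_\theta$ we have $\Gamma\sim\ang{\nu}\theta^2$. Moreover $\Gamma/(\ang{\nu}\theta^2)$ obeys the derivative bounds of $\mathcal S_\theta$: use the first formula for $\Gamma$ when $\theta\sim1$ and the second when $\theta\ll1$. So do $\zeta_\theta$ and $\xi_\perp/(\nu\theta)$. Hence, for admissible $q$,
\begin{equation}\label{Symbols}
\text{$\cV_\theta$ has symbol in $\theta\,\mathcal S_\theta$,\qquad $\cN_\theta$ has symbol in $(\ang{\nu}\theta)^{-1}\mathcal S_\theta$.}
\end{equation}
The first statement uses only that $q$ is regular of size $1/\nu$. Note that $\ang{\nu}\theta\ge1$. By Lemma \ref{Mult},
\begin{equation}\label{Boundary}
\norm{\cN_\theta}_{L_x^2\to L_x^2}\lesssim\kappa\min(\mu,\nu)^{1/2}\ang{\nu}^{-1}\norm{B}\lesssim\kappa^{1/2}\ang{\Lambda}^{-1/2}\norm{B}.
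\end{equation}
By construction $L_{s_2}\cN_\theta-\cN_\theta L_{s_1}=\cV_\theta$. Therefore
\begin{equation}\label{NF}
\int_J\ang{\cV_\theta w,z}\,dt=i\ang{\cN_\theta w,z}\Big|_{\partial J}+\int_J\bigl(\ang{\cN_\theta w,L_{s_2}z}-\ang{L_{s_1}w,\cN_\theta^*z}\bigr)dt .
\end{equation}

\begin{proposition}\label{Cubic}
If $q$ is admissible and $B$ has frequency $\lesssim\mu$, then
\begin{equation}\label{Basic}
\Bigl|\int_J\ang{\cV_\theta w,z}\,dt\Bigr|\lesssim\Bigl(\frac{\kappa\min(\mu,\nu)^{1/2}}{\ang{\nu}}+\frac{\kappa^{1/2}}{\ang{\nu}\theta}\Bigr)\norm{B}\norm{w}_Z\norm{z}_Z .
\end{equation}
Consequently,
\begin{equation}\label{Large}
\sum_{\theta\ge\varepsilon_0\ang{\Lambda}^{-1/2}}\Bigl|\int_J\ang{\cV_\theta w,z}\,dt\Bigr|\lesssim\kappa^{1/4}\norm{B}\,[w]\,[z].
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{NF}, use \eqref{Boundary} for the boundary term and for the $L^1_tL^2_x$ parts of $L_{s_1}w$ and $L_{s_2}z$. For their $L^2$ parts use \eqref{Symbols} and Lemma \ref{Mult}. This gives \eqref{Basic}.

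For the angles in \eqref{Large} we have $\kappa^{1/4}(\ang{\nu}\theta)^{-1}\lesssim\ang{\Lambda}^{-1/16}$. This is trivial for $\Lambda\le1$; for $\Lambda>1$, consider $\nu\le\Lambda^{3/4}$ and $\nu>\Lambda^{3/4}$ separately. This gain and the one in \eqref{Boundary} absorb the factor $\ell(\Lambda)^3$ that comes from the sum in $\theta$ and the two $Z$ norms.
\end{proof}

\subsection{The term quadratic in the potential}

\begin{proposition}\label{Quartic}
For scalar free waves $B$ and $B'$,
\begin{gather}
\norm{P_{\lambda_2}(BB'w)}_{L^2}\lesssim\nu^{5/4}\Lambda^{-3/4}\norm{B}\norm{B'}\norm{w}_{L^\infty_tL^2_x},\label{QL2}\\
\frac{\lambda_2}{\nu\ang{\lambda_2}}\Bigl|\int_J\ang{BB'w,z}\,dt\Bigr|\lesssim\kappa^{1/100}\norm{B}\norm{B'}\,[w]\,[z].\label{QPair}
\end{gather}
\end{proposition}

\begin{proof}
Normalize the norms on the right to $1$. By \eqref{Str} and a Littlewood-Paley decomposition, $\norm{P_\mu(BB')}_{L^2_tL_x^{12/5}}\lesssim\mu^{-3/4}$. If $\kappa\ll1$, only $\mu\sim\Lambda$ contributes to \eqref{QL2}, and we apply Bernstein's inequality $L^2\to L^{12}$, or its dual, at frequency $\nu$. If $\kappa\sim1$, we use the consequence $\norm{P_{\lesssim\Lambda}(BB')}_{L^2_tL^\infty_x}\lesssim\Lambda^{1/2}$. This proves \eqref{QL2}.

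Let $I$ be the integral in \eqref{QPair}. If $\kappa\ll1$, one of the two waves must have frequency $\gtrsim\Lambda$. Pair that wave with $w$ and the other with $z$. Lemmas \ref{Weighted} and \ref{Embed} give
\begin{equation}\label{Easy}
\abs{I}\lesssim\kappa^{1/2}\ell(\Lambda)^2,\qquad\text{and}\qquad\abs{I}\lesssim_\varepsilon\kappa^{1-\varepsilon}\ell(\Lambda)\quad\text{if }\lambda_1=\nu\le1 .
\end{equation}
If $\lambda_2=\nu$, or if $\nu\ge\varepsilon_0^2\ul\Lambda$, the prefactor in \eqref{QPair} is $O(\ang{\nu}^{-1})$. The first bound in \eqref{Easy} then suffices, since $\ell(\Lambda)\lesssim\ell(\nu)\kappa^{-1/8}$.

There remains the case $\lambda_1=\nu<\varepsilon_0^2\ul\Lambda$, where the prefactor is $(\kappa\ang{\Lambda})^{-1}$. We claim that
\begin{equation}\label{Hard}
\abs{I}\lesssim\kappa^{9/8}\ang{\Lambda}^5 .
\end{equation}
The geometric mean of \eqref{Hard} and the second bound in \eqref{Easy}, with weights $1/10$ and $9/10$ and with $\varepsilon$ small, is $\lesssim\kappa^{1+1/100}\ang{\Lambda}$, as required. To prove \eqref{Hard}, split both waves into high and low parts at frequency $\varepsilon_0\ul\Lambda$. The product of the low parts does not contribute.

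\paragraph{Two high parts.} It suffices to bound $\iint\abs{B}^2\abs{w}\abs{z}$ when $B$ has frequency $\gtrsim\ul\Lambda$. We have
$$
\abs{w}\abs{z}\le\kappa^{-3/4}\abs{w}^2+\rho,\qquad\rho=\min\bigl(\abs{w}\abs{z},\kappa^{3/4}\abs{z}^2\bigr).
$$
By Lemma \ref{Weighted}(ii), the first term contributes $\lesssim\kappa^{-3/4}(\nu/\ul\Lambda)^{15/8}\lesssim\kappa^{9/8}\ang{\Lambda}^2$. By Bernstein's inequality and Lemma \ref{Embed}, $\norm{\rho}_{L^\infty}\lesssim(\nu\Lambda)^{3/2}$ and $\cF_{\ul\Lambda}(\rho)\lesssim\kappa^{3/4}\ang{\Lambda}^6$. So by Lemma \ref{Weighted}(iii), $\rho$ contributes $\lesssim\kappa^{9/8}\ang{\Lambda}^{9/2}$.

\paragraph{One high part.} We may assume that $B$ has frequency $\sim\Lambda$ and $B'$ has frequency $O(\varepsilon_0\ul\Lambda)$. Write $1_Jw=w'+w''$, where $w'$ is a smooth cutoff of $1_Jw$ to spacetime frequencies at which the symbol of $L_{s_1}$ is $O(\varepsilon_0\ul\Lambda)$. The time derivative of $e^{is_1t\ang{D}}1_Jw$ consists of two jumps, an $L^1_tL^2_x$ function, and an $L^2$ function of norm $O(\ul\Lambda^{1/2})$. Hence
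$$
\norm{w'}_{L_t^\infty L_x^2}\lesssim1,\qquad\norm{w''}_{L^2}\lesssim\ul\Lambda^{-1/2}.
$$
Split $1_Jz=z'+z''$ in the same way. For all choices of signs and $\abs{\eta}\sim\Lambda$,
$$
\bigl|\iota\abs{\eta}+s_1-s_2\ang{\eta}\bigr|\ge\abs{\eta}+1-\ang{\eta}\gtrsim\ul\Lambda .
$$
The time frequency of $\ang{BB'w',z'}$ differs from the expression on the left by $O(\varepsilon_0\ul\Lambda)$ in absolute value. So $\int_\R\ang{BB'w',z'}\,dt=0$. By \eqref{Str} and Bernstein's inequality, the remaining terms are bounded by
\begin{multline*}
\norm{BB'}_{L^2_tL_x^{12/5}}\bigl(\norm{w}_{L_t^\infty L_x^{12}}\norm{z''}_{L^2}+\norm{w''}_{L^2_tL_x^{12}}\norm{z'}_{L_t^\infty L^2_x}\bigr)\\
\lesssim\Lambda^{-5/6}\ul\Lambda^{1/12}\,\nu^{5/4}\,\ul\Lambda^{-1/2}\lesssim\kappa^{5/4}\ang{\Lambda}^{1/2}.
\end{multline*}
This proves \eqref{Hard}.
\end{proof}

\section{Global-in-time a priori bounds}\label{Apriori}

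We now prove Theorem \ref{Linear}. After the scaling \eqref{Scale} the system reads
$$
L_s\Phi^s=s\ang{D}^{-1}\bigl(A\cdot D+\tfrac12\abs{A}^2\bigr)(\Phi^++\Phi^-)+G^s,\qquad X_T\le\delta .
$$
In this section $T$ and $G^s$ denote the rescaled time and source. The $H^1$ norm becomes equivalent to $c^{3/2}\norm{(c^{-1}+\abs{D})\Phi}_2$. Accordingly, put
$$
m_\lambda=c^{-1}+\lambda,\qquad w_\lambda^s=m_\lambda P_\lambda\Phi^s,\qquad G_\lambda^s=m_\lambda P_\lambda G^s .
$$
Note that $m_{\lambda_2}/m_{\lambda_1}\le\lambda_2/\nu$.

\subsection{Frequency localized equations and spacetime norms}

For a real vector field $a$, let $H_a$ be the symmetric operator $\frac12(a\cdot\bv(D)+\bv(D)\cdot a)$. Since $\dv A=0$, we have $\widehat A(\eta)\cdot\xi_1=\widehat A(\eta)\cdot\xi_2=\widehat A(\eta)\cdot\xi_\perp$. Therefore
\begin{equation}\label{Para}
L_{s_2}w_{\lambda_2}^{s_2}=s_2H_{P_{\le\lambda_2/16}A}\,w^{s_2}_{\lambda_2}+s_2\sum_{\lambda_1,s_1}(\cV+\cQ)w_{\lambda_1}^{s_1}+G_{\lambda_2}^{s_2}.
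\end{equation}
Here $\cQ w=\frac12(m_{\lambda_2}/m_{\lambda_1})P_{\lambda_2}\ang{D}^{-1}(\abs{A}^2w)$, and $\cV=\Op(q\xi_\perp)$ is formed with $A$ in place of $B$ and with
$$
q=\frac{m_{\lambda_2}}{m_{\lambda_1}}\tilde p_{\lambda_1}(\xi_1)\Bigl\{\frac{p_{\lambda_2}(\xi_2)}{\ang{\xi_2}}-1_{s_1=s_2}\,p_{\le\lambda_2/16}(\eta)\,\frac{p_{\lambda_2}(\xi_1)}2\Bigl(\frac1{\ang{\xi_1}}+\frac1{\ang{\xi_2}}\Bigr)\Bigr\}.
$$

This $q$ is admissible. Indeed, $q$ is regular of size $Y=\lambda_2/(\nu\ang{\lambda_2})\le1/\nu$, and $\Omega'$ is regular of size $\ang{\Lambda}$. If $s_1=s_2$, the bracket vanishes at $\eta=0$, so $q$ is regular of size $Y\abs{\eta}/\Lambda$. If $s_1\ne s_2$, then $\Omega'$ is regular of size $\abs{\eta}$. In both cases $q\Omega'/\abs{\eta}$ is regular of size $Y\ang{\Lambda}/\Lambda\le1/\nu$.

We sum over frequencies by means of an envelope, as in \cite{Ta}. Set
$$
b_\lambda=\sum_s\bigl(\norm{w_\lambda^s}_{F_\lambda}+\norm{G^s_\lambda}_{L^1_tL^2_x}\bigr),\qquad b_\lambda^*=\sum_{\lambda'}\kappa(\lambda,\lambda')^{1/200}b_{\lambda'} .
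$$
These sequences are bounded, because $\norm{w}_{F_\lambda}^2\lesssim(1+T)\norm{w}^2_{L_t^\infty L^2_x}$ and $\Phi^s\in C([0,T];H^1)$. Also $b^*_{\lambda_1}\le\kappa^{-1/200}b^*_{\lambda_2}$.

In $A\cdot Dw=D\cdot(Aw)$ the derivative can be placed at the lower of the input and output frequencies. So the corollary to Lemma \ref{Weighted} and \eqref{QL2} give
\begin{align}
\frac{m_{\lambda_2}}{m_{\lambda_1}}\norm{P_{\lambda_2}\ang{D}^{-1}(A\cdot Dw_{\lambda_1}^{s_1})}_{L^2}&\lesssim\delta\lambda_2\ang{\lambda_2}^{-1}\kappa^{1/2}\ell(\lambda_1)b_{\lambda_1},\notag\\
\norm{\cQ w_{\lambda_1}^{s_1}}_{L^2}&\lesssim\delta^2\lambda_2^{1/2}\ang{\lambda_2}^{-1}\kappa^{1/4}b_{\lambda_1}.\label{QSmall}
\end{align}
Summing in $\lambda_1$, and using Lemma \ref{Embed} and \eqref{ChiComm}, we obtain
\begin{equation}\label{Zbound}
[\chi w_\lambda^s]\lesssim b_\lambda^*\quad\text{for every $\lambda$-weight $\chi$, including $\chi=1$.}
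\end{equation}

\subsection{Small angles}

Fix $w=w_{\lambda_1}^{s_1}$ and $z=\chi w_{\lambda_2}^{s_2}$, where $\chi$ is a $\lambda_2$-weight. Let $\theta<\varepsilon_0\ang{\Lambda}^{-1/2}$ be one of the angles omitted in \eqref{Large}. Then $\theta\ge1/\nu$, so $\nu\ge\varepsilon_0^{-1}\ang{\Lambda}^{1/2}$ is large. Our aim is to show that
\begin{equation}\label{Small}
\Bigl|\int_J\ang{\cV_\theta w,z}\,dt\Bigr|\lessapprox\kappa^{1/2}\Lambda^{-1/8}\norm{B}\,b^*_{\lambda_1}b^*_{\lambda_2},
\end{equation}
where $\lessapprox$ allows the loss of a fixed power of $\ell(\Lambda)$.

Choose a dyadic $\gamma\sim\Lambda^{-1/8}$ with $\gamma\le1/2$, and put $a=P_{\le\gamma}A$. In \eqref{NF} we write $L_s=(L_s-sH_a)+sH_a$. The first part is handled by a second application of the normal form, and the two terms containing $H_a$ nearly cancel.

\begin{lemma}\label{Second}
Let $\lambda\in\{\lambda_1,\lambda_2\}$ and $s=\pm1$. Let $\chi$ be a $\lambda$-weight, and let $y$ have frequency $\sim\lambda$ and sign $s$. Then
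$$
\Bigl|\int_J\ang{(L_s-sH_a)(\chi w_\lambda^s),y}\,dt\Bigr|\lessapprox b_\lambda^*\bigl(\gamma\norm{y}_{L^2}+\gamma^{-2}\norm{y}_Z\bigr).
$$
\end{lemma}

\begin{proof}
First let $\chi=1$. Insert \eqref{Para} with output frequency $\lambda$, and call the input frequency $\lambda'$. The term $G_\lambda^s$ contributes at most $b_\lambda\norm{y}_{L_t^\infty L_x^2}$. The terms $\cQ$ are covered by \eqref{QSmall}, since $\lambda^{-1/2}\lesssim\gamma$.

Split each $\cV$ into its angular pieces $\cV_{\theta'}$, and let $\kappa'=\kappa(\lambda,\lambda')$. By \eqref{Symbols} and Lemma \ref{Mult}, the angles $\theta'\le\gamma$ contribute $\lesssim\gamma\kappa'^{1/2}\ell(\lambda')b_{\lambda'}^*\norm{y}_{L^2}$. By \eqref{Basic} and \eqref{Zbound}, each of the $O(\ell(\Lambda))$ angles $\theta'>\gamma$ contributes $\lesssim\kappa'^{1/2}\ell(\lambda')b^*_{\lambda'}\norm{y}_Z$. Both bounds can be summed in $\lambda'$.

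There remain the $O(\ell(\Lambda))$ terms $H_{P_\mu A}w^s_\lambda$ with $\gamma<\mu\le\lambda/16$. Each has the form $\Op(q'\xi_\perp)w_\lambda^s$, where $q'$ is regular of size $1/\lambda$ and supported in $\abs{\eta}\sim\mu$. The angles $\theta'\le\gamma$ are treated as before. For $\theta'>\gamma$, note that $(\mu/\lambda)q'$ is admissible. So \eqref{Basic} applies with the constant $\mu^{-1/2}+(\mu\theta')^{-1}\lesssim\gamma^{-2}$.

For general $\chi$, \eqref{ChiComm} and $\norm{a}_{L^\infty}\lesssim1$ show that $[L_s-sH_a,\chi]w_\lambda^s$ is $O(\lambda^{-1}b_\lambda)$ in $L^2$. Now apply the case $\chi=1$ to $\chi y$. Since $\dot\chi\lesssim\lambda^{-4}$, the first inequality in \eqref{ChiComm} gives $\norm{\chi y}_Z\lesssim\norm{y}_Z+\lambda^{-4}\norm{y}_{L^2}$, which suffices.
\end{proof}

\begin{proof}[Proof of \eqref{Small}]
Write $\cN=\cN_\theta$, and let $n(\eta,\xi)\in\mathcal S_\theta$ be its symbol. We suppress the factors $\norm{B}$, $b_{\lambda_1}^*$ and $b^*_{\lambda_2}$. The boundary term in \eqref{NF} is acceptable by \eqref{Boundary}.

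\paragraph{The terms with $L_s-sH_a$.} Let $y=\cN w$. By Lemma \ref{Mult} and \eqref{Boundary},
$$
\norm{y}_{L^2}\lessapprox\kappa^{1/2},\qquad\norm{y}_{L_t^\infty L_x^2}\lesssim\kappa^{1/2}\Lambda^{-1/2}.
$$
The last part of Lemma \ref{Embed} then gives $\norm{y}_\cC\lessapprox\kappa^{1/2}\Lambda^{-1/2}$. Next, $L_{s_2}y=\cV_\theta w+\cN L_{s_1}w$. Here $\norm{\cV_\theta w}_{L^2}\lessapprox\kappa^{1/2}\theta$, and \eqref{Boundary} applies to the second term. Altogether,
$$
\norm{y}_Z\lessapprox\kappa^{1/2}\Lambda^{-1/2}.
$$
The same bounds hold for $y=\cN^*z$, which satisfies $L_{s_1}y=\cN^*L_{s_2}z-\cV_\theta^*z$. By Lemma \ref{Second}, the terms in question are $\lessapprox\kappa^{1/2}(\gamma+\gamma^{-2}\Lambda^{-1/2})\lesssim\kappa^{1/2}\Lambda^{-1/8}$.

\paragraph{The terms with $H_a$.} It remains to integrate $s_2\ang{\cN w,H_az}-s_1\ang{H_aw,\cN^*z}$ over $J$. By Lemma \ref{Weighted}(i), uniformly in $x_0$,
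\begin{equation}\label{aw}
\norm{aw}_{L^2}\lesssim\norm{w}_\cC,\qquad\norm{\nabla a(\cdot+x_0)\,w}_{L^2}\lesssim\gamma\norm{w}_\cC .
\end{equation}
Writing out the kernel of the commutator, we deduce $\norm{[\bv(D),a]w}_{L^2}\lesssim\gamma\norm{w}_\cC$, and likewise for $z$. At a cost $\lessapprox\kappa^{1/2}\gamma$ we may thus replace $H_az$ by $a\cdot\bv(D)z$ and $H_aw$ by $\bv(D)\cdot(aw)$. With $\bv_j=\bv_j(D)$, the integrand becomes
\begin{equation}\label{Two}
\sum_{j=1}^3\Bigl(s_2\ang{[a_j,\cN]w,\bv_jz}+\ang{(s_2\bv_j\cN-s_1\cN\bv_j)(a_jw),z}\Bigr).
\end{equation}

If $\eta'$ denotes the frequency of $a$, the commutator has the symbol
$$
n(\eta,\xi-\eta')-n(\eta,\xi)=-\eta'\cdot\int_0^1\nabla_\xi n(\eta,\xi-\tau\eta')\,d\tau .
$$
Since $\nu\theta\ge1$, the integral and all its $\eta'$-derivatives lie in $\mathcal S_\theta$, uniformly for $\abs{\eta'}\le2$. Cutting off in $\eta'$ and expanding in a Fourier series, we get
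$$
[a_j,\cN]w=\sum_{l=1}^3\sum_{k\in\mathbb Z^3}\ang{k}^{-10}\Op(n_{k,l})\bigl(\partial_la_j(\cdot+k)\,w\bigr),\qquad n_{k,l}\in\mathcal S_\theta .
$$
By \eqref{aw} and the adjoint bound in Lemma \ref{Mult}, the first term of \eqref{Two} contributes $\lessapprox\kappa^{1/2}\gamma$.

The operators in the second term have as symbols the components of $(r_2-r_1)n$, where $r_i=s_i\bv(\xi_i)-\iota\omega$. For the index with $\xi_i=\xi$ we have $r_i=(s\xi_\perp-\iota\omega\Gamma)/\ang{\xi}$, so $r_in\in\theta\mathcal S_\theta$. The same follows for the other index from the identity
$$
s_2\ang{\xi_2}r_2-s_1\ang{\xi_1}r_1=\iota\omega\,\Omega,
$$
because $\Omega n\in\theta\mathcal S_\theta$ by \eqref{Symbols}. By \eqref{aw} and Lemma \ref{Mult}, the second term of \eqref{Two} contributes $\lessapprox\kappa^{1/2}\theta$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Linear}}

Let $\lambda=\lambda_2$ and $z=\chi w_\lambda^{s_2}$. Combining \eqref{Large}, \eqref{QPair}, \eqref{Zbound} and \eqref{Small}, we get
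\begin{equation}\label{Total}
\sum_{\lambda_1,s_1}\Bigl|\int_J\ang{(\cV+\cQ)w_{\lambda_1}^{s_1},z}\,dt\Bigr|\lesssim\delta\sum_{\lambda_1}\kappa^{1/100}b^*_{\lambda_1}b^*_\lambda\lesssim\delta(b_\lambda^*)^2 .
\end{equation}
For the first term in \eqref{Para}, write $a'=P_{\le\lambda/16}A$ and $w=w_\lambda^{s_2}$. By symmetry, $2i\Im\ang{H_{a'}w,\chi w}=\ang{[\chi,H_{a'}]w,w}$. By Lemmas \ref{Weighted}, \ref{Embed} and \ref{FluxLemma}, the time integral of this is
$$
\lesssim\norm{a'w}_{L^2}\norm{[\bv(D),\chi]w}_{L^2}\lesssim\delta\,\ell(\lambda)\min(\lambda^{1/2},\lambda^{-1})\,b_\lambda^2\lesssim\delta b_\lambda^2 .
$$

Put $d_\lambda=\sum_s\bigl(\norm{w^s_\lambda(0)}_2+\norm{G^s_\lambda}_{L^1_tL^2_x}\bigr)$. Then \eqref{FluxEst} yields $b_\lambda^2\lesssim d_\lambda^2+d_\lambda b_\lambda+\delta(b^*_\lambda)^2$, and hence
$$
b_\lambda\lesssim d_\lambda+\delta^{1/2}b_\lambda^* .
$$
Let $\sharp$ denote convolution of a dyadic sequence with $\kappa^{1/400}$. Since $(b^*)^\sharp\lesssim b^\sharp<\infty$, for $\delta_0$ small we conclude that
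$$
b_\lambda\le b^*_\lambda\le b_\lambda^\sharp\lesssim d_\lambda^\sharp .
$$
By the inequalities of Young and Minkowski,
$$
c^{3/2}\norm{d_\lambda^\sharp}_{l^2}\lesssim\cD[1],\qquad c^{3/2}\norm{\min(1,c\lambda/N)^{1/500}d_\lambda^\sharp}_{l^2}\lesssim\cD[h_N].
$$
The first bound proves part (i). The second controls the frequencies $\lambda>N/c$ in part (ii), for $\phi^\pm$ and $\phi_*^\pm$ separately.

Finally let $\lambda\le N/c\le1$. Test \eqref{Para} against a solution of $L_{s_2}z=0$ with frequency in $[\lambda/2,2\lambda]$ and $\norm{z(0)}_2=1$. Then $[z]\lesssim1$ by Lemmas \ref{Embed} and \ref{FluxLemma}. Only the angle $\theta=1$ occurs, so by \eqref{Large} and \eqref{QPair} the terms $\cV+\cQ$ contribute $\lesssim\delta b^*_\lambda$. The term $H_{a'}w$ is $O(\delta\lambda b_\lambda)$ in $L^2$, and $\norm{z}_{L^2}=\sqrt T$. By duality,
$$
m_\lambda\norm{P_\lambda(\Phi^s-\Phi^s_*)}_{L_t^\infty L_x^2}\lesssim\delta(1+\lambda\sqrt T)\,d_\lambda^\sharp .
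$$
The rescaled time $T$ is $c^2$ times the original one, so square summation gives part (ii).\qed

\section{Proof of $H^1$ convergence}\label{Conv}

We return to the original variables and to solutions of KGM.

\subsection{Control of the radiation field}

For a time interval $I$, let
$$
Y_I=\sum\nolimits_\pm\Bigl(\norm{\phi^\pm}_{L^\infty(I;H^1)}+\norm{(i\partial_t\mp M)\phi^\pm}_{L^1(I;H^1)}\Bigr).
$$
This is finite by \cite[section 4.2.5]{BMS}. The corollaries to Propositions 3 and 4 of \cite{BMS} give, for $I\subset[0,T]$ and with absolute constants,
\begin{equation}\label{Null}
\norm{\cP(\phi\overline{\nabla\phi})}_{L^2(I\times\R^3)}\lesssim Y_I^2,\qquad\norm{\A\cdot\nabla\phi}_{L^2(I\times\R^3)}\lesssim c^{-1/2}X_TY_I .
\end{equation}
We need these estimates only for $\abs{I}\le c^{-2}$.

\begin{lemma}\label{Field}
There is an absolute $\delta_1>0$ with the following property. Suppose $X_0\le\delta_1c^{3/2}$ and $\sum_\pm\norm{\phi^\pm(t)}_{H^1}\le K$ for $0\le t\le T'$, where $T'\le T$. If $c$ is large enough in terms of $K$ and $T$, then
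$$
X_{T'}\lesssim X_0+(1+T)K^2c\qquad\text{and}\qquad X_{T'}\le\delta_0c^{3/2}.
$$
\end{lemma}

\begin{proof}
Suppose $t\le T'$ and $X_t\le\delta_2c^{3/2}$, where $\delta_2\le\delta_0$ is a small absolute constant. For $I\subset[0,t]$ with $\abs{I}\le c^{-2}$, we get from \eqref{Lin}, \eqref{GK}, \eqref{Null} and Sobolev embedding that
$$
Y_I\lesssim K+c^{-2}K^3+c^{-3/2}X_tY_I+c^{-3}X_t^2K .
$$
Thus $Y_I\lesssim K$, and so $\norm{\cP(\phi\overline{\nabla\phi})}_{L^1(I;L^2)}\lesssim c^{-1}K^2$. Cover $[0,t]$ by at most $1+c^2T$ such intervals. The energy inequality for \eqref{KGMc} gives
$$
X_t\lesssim X_0+(1+T)K^2c+c^{-1}TK^2X_t .
$$
For large $c$ the last term is absorbed. If $\delta_1\ll\delta_2$, it follows that $X_t\le\frac12\delta_2c^{3/2}$. Since $X_t$ is continuous in $t$, these bounds extend to $t=T'$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

We first check the initial data. Multiplying \eqref{KGMb} by $A_0$ and integrating at $t=0$ gives
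$$
\norm{\nabla A_0}_2^2\le c^{-2}\norm{A_0}_6\norm{\phi_0}_3\norm{\phi_1}_2 .
$$
Since $c^{-2}\norm{\phi_1}_2\le\norm{M^{-1}\phi_1}_{H^1}$, we have $\norm{\nabla A_0(0)}_2=O(1)$. Hence $M^{-1}(A_0\phi_0)=O(c^{-1})$ in $H^1$, and \eqref{Data} alone implies
\begin{equation}\label{Initial}
\psi^\pm(0)\to v^\pm(0)\quad\text{in }H^1 .
\end{equation}

Let $f(t)=\sum_\pm\norm{\psi^\pm(t)-v^\pm(t)}_{H^1}$. As in \cite{MN}, we reach large times by using the bounds on the limit solution. For large $c$, let $[0,T_c]$ be the largest subinterval of $[0,T]$ starting at $0$ on which $f\le1$. Constants may now depend on $v^\pm$ and $T$, and $o(1)$ is uniform on $[0,T_c]$. By Lemma \ref{Field} and \eqref{Size},
$$
\delta:=c^{-3/2}X_{T_c}=o(1).
$$
By \eqref{W} and \eqref{A0},
\begin{equation}\label{A0u}
\norm{A_0(t)-u(t)}_W\lesssim f(t)+c^{-1}.
\end{equation}
For $t\in[0,T]$, the functions $v^\pm(t)$ and $uv^\pm(t)$ range over a compact subset of $H^1$, on which $E_c\to0$ uniformly. So $M^{-1}[u,M]v^\pm=o(1)$ in $H^1$ by \eqref{Comm}. Applying \eqref{W}, \eqref{Comm} and \eqref{A0u} to the differences, we deduce from \eqref{G} that
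\begin{equation}\label{Guv}
\norm{e^{\pm itc^2}G^\pm(t)-uv^\pm(t)}_{H^1}\lesssim f(t)+o(1).
\end{equation}

The unitary groups $e^{\mp it(M-c^2)}$ converge strongly on $H^1$ to $e^{\pm it\Delta/2}$, uniformly for $\abs{t}\le T$. Let $\phi_*^\pm$ be as in Theorem \ref{Linear}. Comparing its Duhamel formula with that of $v^\pm$, and using \eqref{Initial} and \eqref{Guv}, we obtain
$$
\norm{e^{\pm itc^2}\phi_*^\pm(t)-v^\pm(t)}_{H^1}\lesssim o(1)+\int_0^tf .
$$
Now fix $N$ and apply Theorem \ref{Linear}(ii) on $[0,t]$. We have $\cD[1]\lesssim1$ and $\cD[h_N]\lesssim\epsilon_N+o(1)+\int_0^tf$, where
$$
\epsilon_N=\sum\nolimits_\pm\Bigl(\norm{h_N(D)v^\pm(0)}_{H^1}+\norm{h_N(D)(uv^\pm)}_{L^1_tH^1(S_T)}\Bigr).
$$
Therefore, with a constant independent of $N$,
$$
f(t)\lesssim\delta N+\epsilon_N+o(1)+\int_0^tf,\qquad0\le t\le T_c .
$$
Gronwall's lemma gives $\limsup_{c\to\infty}\sup_{[0,T_c]}f\lesssim\epsilon_N$. By dominated convergence, $\epsilon_N\to0$ as $N\to\infty$. Thus $\sup_{[0,T_c]}f\to0$, and by continuity $T_c=T$ for large $c$. The convergence of $A_0$ follows from \eqref{A0u}.\qed

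\section{Proof of optimality}\label{SharpProof}

We prove Theorem \ref{Sharp}. Choose a divergence free $g\in C_c^\infty(\R^3;\R^3)$ that equals a constant vector $\mathbf e\ne0$ on $\abs{x}\le2$, with $\norm{g}_2\le\min(\delta,\delta_1)$. For instance, take the curl of a cutoff of $\frac12\mathbf e\times x$, with $\mathbf e$ small. Set
$$
\mathbf a_0=0,\qquad\mathbf a_1(x)=c\,g(x/c),
$$
so that $X_0=c^{3/2}\norm{g}_2$. The solution of the homogeneous wave equation with these data is $c\,a(t,x/c)$, where $a=\abs{D}^{-1}\sin(t\abs{D})g$. By Kirchhoff's formula, $a$ is bounded for $0\le t\le1$, and $a(t,y)=t\mathbf e$ if in addition $\abs{y}\le1$.

By \eqref{Initial}, $\sum_\pm\norm{\phi^\pm(0)}_{H^1}\le K_0$ for some $K_0$ and all large $c$. As long as $\sum_\pm\norm{\phi^\pm}_{H^1}\le K$ on $[0,t]$, Lemma \ref{Field}, Theorem \ref{Linear}(i) and \eqref{GK} bound this sum by $C(K_0+tK^3)$. Take $K=2CK_0$. By continuity there is $0<T_0\le\min(1,T)$, independent of large $c$, such that
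$$
\norm{\psi^\pm}_{L_t^\infty H^1(S_{T_0})}=O(1),\qquad X_{T_0}=O(c^{3/2}).
$$
All norms below are over $S_{T_0}$. Apply the $\dot H^{1/2}$ energy inequality to \eqref{KGMc}, together with the embeddings $\dot H^{1/2}\subset L^3$ and $L^{3/2}\subset\dot H^{-1/2}$. This gives
$$
\norm{\A-c\,a(t,x/c)}_{L_t^\infty L^3_x}\lesssim\norm{\phi\overline{\nabla\phi}}_{L^1_tL_x^{3/2}}+c^{-1}\norm{\abs{\phi}^2\A}_{L^1_tL_x^{3/2}}=O(c^{1/2}).
$$
Thus $c^{-1}\A-a(t,x/c)\to0$ in $L_t^\infty L_x^3$.

Suppose that $\psi^\pm\to v^\pm$ in $L_t^\infty L^2_x$ along some sequence $c\to\infty$. Since $\psi^\pm$ are bounded in $L^\infty_tL^6_x$,
$$
c^{-1}\A\psi^\pm\to t\mathbf e\,v^\pm\ \text{ in }L_t^\infty L_x^2,\qquad c^{-2}\abs{\A}^2\psi^\pm\to t^2\abs{\mathbf e}^2v^\pm\ \text{ in }L_t^\infty(L_x^2+L_x^{6/5}).
$$
By \eqref{W} and \eqref{A0}, $A_0\to u$ uniformly. So \eqref{Comm} gives $e^{\pm itc^2}G^\pm\to uv^\pm$ in $L_t^\infty L_x^2$. Now write \eqref{Lin} as
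$$
\bigl(i\partial_t\mp(M-c^2)\bigr)\psi^\pm=\pm c^2M^{-1}\Bigl(\frac{\A}c\cdot D+\frac{\abs{\A}^2}{2c^2}\Bigr)\bigl(\psi^\pm+e^{\pm2itc^2}\psi^\mp\bigr)+e^{\pm itc^2}G^\pm,
$$
and pass to the limit in distributions, using $\A\cdot D\psi=D\cdot(\A\psi)$. The terms with $e^{\pm2itc^2}$ vanish by the Riemann-Lebesgue lemma. We find
$$
\bigl(i\partial_t\pm\tfrac12\Delta\bigr)v^\pm=uv^\pm\pm\bigl(t\mathbf e\cdot D+\tfrac12t^2\abs{\mathbf e}^2\bigr)v^\pm .
$$
Comparison with \eqref{SP} shows that, for $0<t<T_0$, the $L^2$ functions $\widehat{v^\pm}(t)$ are supported on the plane $\mathbf e\cdot\xi=-t\abs{\mathbf e}^2/2$. They therefore vanish. Letting $t\to0$ gives $\alpha=\beta=0$, a contradiction.\qed

\end{document}
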